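\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\CS}{CoSyz}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\B{\mathcal{B}}
\newcommand{\M}{\overline{M}}

\begin{document}

\title{Bidouble covers and GIT stability of first syzygies}
\author{Claude}
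\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deopurkar, Fedorchuk, and Swinarski
that, in odd genus, the $1^{st}$ syzygy point of a canonical curve is
generically semi-stable. The proof uses smooth $(\ZZ/2)^2$-covers of the line
and comes down to counting dimensions. It also extends to even genus $g\geq 12$.
\end{abstract}

\maketitle

\section{Introduction}

We take a second look at the GIT problem for syzygies of canonical curves that
Deopurkar, Fedorchuk, and Swinarski formulated in \cite{DFS}. The problem comes
from a proposal of Keel: GIT quotients of spaces of syzygies should carry the
log minimal model program for $\M_g$ past the range accessible with Hilbert
points. Before such a quotient can be used, it must be shown to be non-empty.
For Hilbert points this was done in \cite{AFS,FJ}. For $1^{st}$ syzygies in odd
genus it is the main result of \cite{DFS}, which we prove here by a different
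method.

\begin{main-theorem}[Theorem \ref{T:main}]
For every odd $g\geq 5$, the $1^{st}$ syzygy point of a general canonical curve
of genus $g$ is semi-stable.
\end{main-theorem}

The argument of \cite{DFS}, the only earlier one that we know, specializes to a
non-reduced curve, the balanced ribbon. Three monomial bases of cosyzygies are
listed and verified degree by degree, two of them by tracking signs through an
absorbing Markov chain. A smoothing theorem for ribbons then gives the result.

We work instead with a smooth bidouble cover of $\PP^1$, that is, a Galois cover
with group $(\ZZ/2)^2$. Its differentials split into three spaces of polynomials
in one variable. Its cosyzygies then break into ten pieces, each of which is
either $\SL_2$-invariant or attached to at most $m+2$ points of some
$\PP^{m-1}$. Each piece is semi-stable because of its own symmetries, or those
of a specialization, and these need not be symmetries of the curve. As a result,
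no basis has to be written down, and only the dimensions of the pieces matter.

The use of Kempf's theorem \cite{kempf} to reduce semi-stability of a curve with
automorphisms to a statement about monomial bases is due to Morrison and
Swinarski \cite{MS}, and we share it with \cite{AFS,DFS}. Deducing
semi-stability from an irreducible group of symmetries also goes back to
\cite{kempf}. This was applied to balanced scrolls in \cite{FJ} and to syzygies
of K3 carpets in \cite{fedorchuk}.

\subsection*{Outline of the paper}
Section~\ref{S:syzygies} contains the definitions and the two facts from GIT
that we need. The covers are described in Section~\ref{S:cover}. In
Section~\ref{S:stability}, we deduce the main theorem from an existence
statement for monomial bases, which is proved in Section~\ref{S:bases}.
Section~\ref{S:even} is a supplement on even genus and plays no role in the
proof of the main theorem. We work over $\CC$.

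\section{Syzygies of canonical curves}
\label{S:syzygies}

\subsection{Semi-stability of linear maps}
Let $X_1,\dots,X_s$ be vector spaces and $G=\prod\SL(X_i)$. Let $E$ be a
representation of $\prod\GL(X_i)$ on which the center acts by scalars. We call a
linear map $\phi\colon E\to E'$ \emph{semi-stable} if the quotient
$E\to\phi(E)$ is a $G$-semi-stable point of the Grassmannian in its Pl\"ucker
embedding. This depends only on $\ker\phi$.

By the Hilbert--Mumford criterion, $\phi$ is semi-stable if and only if, for
every one-parameter subgroup $\rho$ of $G$, some set of $\rho$-eigenvectors of
total weight $\leq 0$ maps bijectively to a basis of $\phi(E)$. These
eigenvectors may be taken from any given spanning set of eigenvectors. We also
use the following standard theorem; see \cite[\S\S3--5]{kempf},
\cite[Corollaire 2 and Remarque 1]{luna}, and the discussion in
\cite[\S2]{fedorchuk}.

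\begin{prop}[Kempf, Luna]\label{P:kempf}
If a reductive subgroup $H\subset\prod\GL(X_i)$ preserves $\ker\phi$, then it
suffices to test the one-parameter subgroups of $G$ that commute with $H$. In
particular, if $H$ acts irreducibly on each $X_i$, then $\phi$ is semi-stable.
\end{prop}

\subsection{Syzygy points}
For a vector space $X$, put $\Gamma(X)=(\bigwedge^2X\otimes X)/\bigwedge^3X$.
As in \cite{DFS}, the class of $(x\wedge y)\otimes z$ is called a
\emph{cosyzygy}. Let $C$ be a smooth non-hyperelliptic curve of genus $g\geq5$
and let $V=\HH^0(\omega_C)$. The Koszul differential
\[
\delta\colon\Gamma(V)\to V\otimes\HH^0(\omega_C^2),\qquad
(x\wedge y)\otimes z\mapsto y\otimes xz-x\otimes yz,
\]
takes values in the kernel $\CS_1(C)$ of the multiplication map
$V\otimes\HH^0(\omega_C^2)\to\HH^0(\omega_C^3)$. Multiplication is surjective by
Max Noether's theorem, so $\CS_1(C)$ has dimension
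\[
N:=g(3g-3)-(5g-5)=(3g-5)(g-1).
\]
The quotient $\CS_1(C)/\operatorname{im}\delta=K_{1,2}(C)$ is the space of
minimal cubic generators of the canonical ideal. By Petri's theorem
\cite[III.3]{ACGH}, it vanishes exactly when the ideal is generated by quadrics,
that is, when $C$ is neither trigonal nor a plane quintic.

\begin{definition}
If $K_{1,2}(C)=0$, the \emph{$1^{st}$ syzygy point} of $C$ is the
$N$-dimensional quotient $\delta\colon\Gamma(V)\to\CS_1(C)$. Its semi-stability
is taken with respect to $\SL(V)$.
\end{definition}

\begin{theorem}\label{T:main}
For every odd $g\geq 5$, the $1^{st}$ syzygy point of a general canonical curve
of genus $g$ is semi-stable.
\end{theorem}

In genus $3$ the canonical ideal contains no quadrics. If one applies the
definition anyway, then $\delta$ is injective and hence trivially semi-stable.

\section{The balanced bidouble cover}
\label{S:cover}

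Let $g\geq9$, let $n$ be the integer nearest to $g/3$, and set
\[
n_1=g-2n,\qquad n_2=n_3=n,\qquad d_i=g+1-2n_i.
\]
The $n_i$ are at least $3$, differ by at most $1$, and add up to $g$. The
letters $i,j,k$ will always denote $1,2,3$ in some order. Since
$d_j=n_i+1+(n_k-n_j)$ and $n_i=g-n_j-n_k$, we have
\begin{equation}\label{E:degrees}
n_i\leq d_j\leq n_i+2,\quad
\text{and if $g$ is odd and $d_j=n_i+2$, then $n_i$ is even.}
\end{equation}

Choose general polynomials $f_i\in\CC[t]$ of degree $d_i$ and put
$u_i=\sqrt{f_i}$. The \emph{balanced bidouble cover} is the smooth projective
curve $C$ with function field $\CC(t,u_1u_2,u_1u_3)$. It is a Galois cover of
the $t$-line with group $(\ZZ/2)^2$. We write $P_m$ for the $m$-dimensional
space of polynomials in $t$ of degree less than $m$.

\begin{prop}\label{P:cover}
The curve $C$ is non-hyperelliptic of genus $g$, and
\[
V=X_1\oplus X_2\oplus X_3,\qquad\text{where }\
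X_i=u_iP_{n_i}\cdot\frac{dt}{u_1u_2u_3}.
\]
The Galois group acts on $X_1,X_2,X_3$ by its three non-trivial characters
$\chi_1,\chi_2,\chi_3$.
\end{prop}

\begin{proof}
Each $f_jf_k$ has even degree $2n_i+2$, so the cover is unramified at infinity.
It has two simple ramification points over each of the $g+3$ roots of
$f_1f_2f_3$. By Riemann--Hurwitz, the genus is $g$. The space
$X_i=P_{n_i}\,dt/(u_ju_k)$ is pulled back from the holomorphic differentials on
the hyperelliptic curve $y^2=f_jf_k$. This identifies the characters, and the
dimensions add up to $g$. Finally, ratios of elements of $V$ include $t$,
$u_1/u_2$, and $u_1/u_3$, so the canonical map is birational.
\end{proof}

From now on we omit the factor $dt/(u_1u_2u_3)$. For any indices $a,b,c$, not
necessarily distinct, the spans of products in the canonical ring are
\begin{equation}\label{E:products}
X_aX_b=u_au_bP_{n_a+n_b-1},\qquad X_aX_bX_c=u_au_bu_cP_{n_a+n_b+n_c-2}.
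\end{equation}
We let $\SL_2$ act on each $X_a$ and, separately, on each $X_aX_b$ through the
usual identification $P_m=\Sym^{m-1}\CC^2$. Then $X_a$ is irreducible, and
$X_a\otimes X_b\to X_aX_b$ is equivariant because it is the multiplication of
binary forms.

\section{Semi-stability of the $1^{st}$ syzygy point}
\label{S:stability}

Let $C$ be as in Section~\ref{S:cover}, and let
$G=\SL(X_1)\times\SL(X_2)\times\SL(X_3)$. A cosyzygy has \emph{type $abc$} if
its three entries lie in $X_a,X_b,X_c$ in some order. There are ten types.
Given bases of the $X_i$, a \emph{monomial basis} is a set of $N$ cosyzygies,
with entries in these bases, that $\delta$ carries to a basis of $\CS_1(C)$.

Let $\sigma$ be any map from $\{1,2,3\}$ to itself without fixed points. For
each $i$, put $j=\sigma(i)$ and let $k$ be the remaining index. We assign
numbers to the ten types as follows:
\begin{equation}\label{E:numbers}
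\begin{aligned}
N_{123}&=\textstyle\sum_a n_a(g-n_a-1)-(g-2),\\
N_{ijj}&=n_j(n_i+n_j-1)+(n_i-1)(2n_j-2),\\
N_{iii}&=(n_i-1)d_j,\\
N_{ikk}&=n_k(n_i+n_k-1).
\end{aligned}
\end{equation}
These ten numbers add up to $N$. Indeed, with $q=\sum n_a^2$, we have
$N_{123}=g^2-q-2g+2$. The six terms $n_b(n_a+n_b-1)$ with $a\neq b$ add up to
$g^2+q-2g$. The other terms add up to $(g-3)(g-1)$, because $2n_j-2+d_j=g-1$.

The next proposition is proved in Section~\ref{S:bases}.

\begin{prop}\label{P:bases}
Let $g\geq9$ be odd, let $\rho$ be a one-parameter subgroup of $G$, and choose
bases of the $X_i$ that diagonalize $\rho$. For every $\sigma$, there is a
monomial basis of $\rho$-weight $\leq0$ with exactly $N_{abc}$ elements of each
type $abc$. In particular, $K_{1,2}(C)=0$.
\end{prop}

The \emph{state} of $\sigma$ is the vector $w(\sigma)=(w_1,w_2,w_3)$, where
$w_i$ is the total number of entries from $X_i$ in such a basis. It is
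determined by \eqref{E:numbers}, and $w_1+w_2+w_3=3N$.

\begin{theorem}\label{T:cover}
The balanced bidouble cover of odd genus $g\geq9$ has a semi-stable $1^{st}$
syzygy point.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:kempf} applied to the Galois group, we need only test
one-parameter subgroups of $\SL(V)$ that preserve each $X_i$. After passing to a
positive multiple, such a subgroup acts on $X_i$ by
$\lambda^{r_i}\rho(\lambda)$, where $\rho$ is a one-parameter subgroup of $G$
and $\sum r_in_i=0$. By Lemma~\ref{L:barycenter} below, some $\sigma$ satisfies
$\sum r_iw_i(\sigma)\leq0$. The basis that Proposition~\ref{P:bases} provides
for $\rho$ and $\sigma$ has total weight at most $\sum r_iw_i(\sigma)\leq 0$.
\end{proof}

\begin{corollary}
Theorem~\ref{T:main} holds.
\end{corollary}

\begin{proof}
Having a well-defined and semi-stable syzygy point is an open condition, and
$M_g$ is irreducible. So one example in each genus suffices, and
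Theorem~\ref{T:cover} gives one for $g\geq9$. For $g=5$ we have
$\dim\Gamma(V)=40=N$, so $\ker\delta=0$ for every non-trigonal canonical curve,
and there is nothing to prove.

For $g=7$ take the Fricke--Macbeath curve, whose automorphism group is the
simple group $\PSL_2(8)$ \cite{macbeath}. This group has no non-trivial
representation of dimension less than $7$ \cite{atlas}. A hyperelliptic or
trigonal pencil would be unique, and so would embed the group in
$\PGL_2\subset\GL_3$. Hence there is no such pencil, and the syzygy point is
defined. The group acts on the $7$-dimensional space $V$ faithfully, hence
irreducibly, and Proposition~\ref{P:kempf} applies.
\end{proof}

\begin{lemma}\label{L:barycenter}
For every $g\geq 9$, the point $\frac{3N}{g}(n_1,n_2,n_3)$ is a convex
combination of the states $w(\sigma)$.
\end{lemma}

\begin{proof}
Exchanging the indices $2$ and $3$ preserves the set of states. Averaging a
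state with its mirror image keeps $w_1$ and gives a point of the line
$\{w_2=w_3,\ \sum w_i=3N\}$, which also contains our point. It therefore
suffices to find one state with $w_1\leq 3Nn_1/g$ and one with
$w_1\geq 3Nn_1/g$.

Let $\ell\in\{0,1,2\}$ be the size of $\sigma^{-1}(1)$. The terms of
\eqref{E:numbers} that do not depend on $\sigma$ contribute
$N_{123}+2(n_1+n-1)(n+2n_1)=(g-1)(g-2+3n_1)$ to $w_1$. Adding the other terms
and using $d_2=d_3=n_1+1$, we get
\[
w_1=(g-1)(g-3+4n_1)+2\mu_\ell,\qquad
\mu_\ell:=n_1^2-1+2\ell(n-1)(n_1-1).
\]
On the other hand,
\[
\frac{3Nn_1}{g}=(g-1)(g-3+4n_1)+2\mu,\qquad
\mu:=\Bigl(g-4+\frac3g\Bigr)(2n_1-n).
\]
Since $|n_1-n|\leq1$ and $n,n_1\geq3$, we have
\[
\mu_0\leq(g-4)(n_1-1)\leq\mu\leq(g-3)(n_1+1)=n_1^2-1+2(n-1)(n_1+1)\leq\mu_2 .
\]
Thus $\ell=0$ and $\ell=2$ give the two states.
\end{proof}

\section{Construction of monomial bases of cosyzygies}
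\label{S:bases}

Let $\Gamma_{abc}\subset\Gamma(V)$ be the span of the cosyzygies of type $abc$.
We prove Proposition~\ref{P:bases} by realizing each $N_{abc}$ as the rank of a
$G$-semi-stable map on $\Gamma_{abc}$.

\subsection{Cosyzygies of a single type}
Consider the subspace
\[
T_{abc}=X_a\otimes X_bX_c+X_b\otimes X_aX_c+X_c\otimes X_aX_b
\ \subset\ V\otimes\HH^0(\omega_C^2).
\]
Once repeated summands are dropped, the sum is direct. So $\SL_2$ acts on
$T_{abc}$, and $\delta\colon\Gamma_{abc}\to T_{abc}$ is equivariant.

\begin{lemma}\label{L:type}
The space $\delta(\Gamma_{abc})$ is the kernel of the multiplication map
$T_{abc}\to X_aX_bX_c$.
\end{lemma}

\begin{proof}
By the formula for $\delta$, every element of $T_{abc}$ is congruent modulo
$\delta(\Gamma_{abc})$ to an element of $X_a\otimes X_bX_c$. A polynomial in two
variables that vanishes on the diagonal is divisible by their difference. Hence
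the kernel of multiplication on $X_a\otimes X_bX_c$ is spanned by the tensors
$tx\otimes yz-x\otimes tyz$, with $x\in u_aP_{n_a-1}$, $y\in X_b$, and
$z\in u_cP_{n_c-1}$. Such a tensor is equal to
$\delta\bigl((y\wedge tx)\otimes z-(y\wedge x)\otimes tz\bigr)$.
\end{proof}

\subsection{Cosyzygies of points}
Let $X$ be a vector space of dimension $m\geq2$. Let $D$ be a set of $d$ points
of $\PP(X^\vee)$, each represented by a linear form $p$ on $X$. Define
\[
e_D\colon\Gamma(X)\to\bigoplus_{p\in D}\ker p,\qquad
(x\wedge y)\otimes z\mapsto\bigl(p(x)p(z)\,y-p(y)p(z)\,x\bigr)_{p\in D}.
\]
We call $D$ \emph{good} if $e_D$ is surjective and $\SL(X)$-semi-stable. This
condition is open and projectively invariant. When $X=P_m$, we regard
$\tau\in\CC$ as the linear form $x\mapsto x(\tau)$. These forms trace out a
rational normal curve. Any $d\leq m+2$ points in linearly general position lie
on a rational normal curve, so they are projectively equivalent to a subset of
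$\CC$.

\begin{lemma}\label{L:points}
Let $X=P_m$ and let $D\subset\CC$ consist of $d$ points.
\begin{enumerate}
\item If $d\leq2m-2$, then $e_D$ is surjective.
\item Suppose that $m\geq3$, and that either $d\in\{m,m+1\}$, or $d=m+2$ and $m$
is even. Then a general $D$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $e_D$ is the Koszul differential
$\delta\colon\Gamma(P_m)\to P_m\otimes P_{2m-1}$ followed by evaluation of the
second factor on $D$. By the proof of Lemma~\ref{L:type}, the image of $\delta$
is spanned by the tensors $tx\otimes h-x\otimes th$, with $x\in P_{m-1}$ and
$h\in P_{2m-2}$. The value of this tensor at $\tau$ is $h(\tau)(t-\tau)x$. The
claim follows because $h$ can take arbitrary values on $D$.

(2) In all cases $d\leq2m-2$, so $e_D$ is surjective. For $d=m$, the set $D$ is
preserved by the signed permutations of a basis of $X$. For $d=m+1$, it is
preserved by $S_{m+1}$ acting in its standard representation. For $(m,d)=(4,6)$,
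the rank of $\delta$ is at most $(m-1)(2m-2)=d(m-1)$, so $\ker e_D=\ker\delta$
is preserved by $\SL_2$. Each of these groups acts irreducibly on $X$, so
Proposition~\ref{P:kempf} applies.

There remains the case $m=2r\geq6$ and $d=m+2$. By the remarks before the
lemma, it is enough to find one good set of $m+2$ points anywhere in
$\PP(X^\vee)$. Write $X=X'\oplus X''$ with summands of dimension $r$. Take
$D=D'\cup D''$, where $D'\subset\PP(X'^\vee)$ and $D''\subset\PP(X''^\vee)$ each
consist of $r+1$ points in linearly general position. This set is preserved by
$(S_{r+1}\times S_{r+1})\rtimes\ZZ/2$, which acts irreducibly on $X$. So $e_D$
is semi-stable.

To see that $e_D$ is surjective, consider the cosyzygies $(x\wedge y)\otimes z$
with $x,z\in X'$. They vanish on $D''$. Those with $y\in X'$ span
$\bigoplus_{p\in D'}(X'\cap\ker p)$ by (1), since $r+1\leq2r-2$. Those with
$y\in X''$ have values $p(x)p(z)y$. They span $\bigoplus_{p\in D'}X''$, since
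$D'$ imposes independent conditions on quadrics. Thus the image of $e_D$
contains $\bigoplus_{p\in D'}\ker p$, and the same holds for $D''$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:bases}}
Fix $\sigma$, and keep the notation $j=\sigma(i)$ of \eqref{E:numbers}. We
define a map $\phi_{abc}$ on each $\Gamma_{abc}$.
\begin{itemize}
\item The maps $\phi_{123}$ and $\phi_{ijj}$ are the restrictions of $\delta$.
By Lemma~\ref{L:type} and \eqref{E:products}, their ranks are $N_{123}$ and
\[
n_i(2n_j-1)+n_j(n_i+n_j-1)-(n_i+2n_j-2)=N_{ijj}.
\]
\item The map $\phi_{ikk}$ is $\delta$ followed by the projection
$T_{ikk}\to X_k\otimes X_iX_k$. It sends $(x\wedge y)\otimes z$ to
$y\otimes xz$ for $x\in X_i$ and $y,z\in X_k$. So it is surjective, of rank
$N_{ikk}$.
\item The map $\phi_{iii}$ is
$\delta\colon\Gamma_{iii}\to X_i\otimes f_iP_{2n_i-1}$ followed by evaluation of
the second factor on the set $D$ of roots of $f_j$. Since $f_i$ has no zero on
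$D$, this map has the same kernel as $e_D$ under $X_i\simeq P_{n_i}$. By
\eqref{E:degrees} and Lemma~\ref{L:points}, it is semi-stable of rank $N_{iii}$.
\end{itemize}
The maps in the first two items are $\SL_2$-equivariant, so they too are
$G$-semi-stable, by Proposition~\ref{P:kempf}. For each type we can therefore
choose a set $\B_{abc}$ of $N_{abc}$ cosyzygies, with entries in the given bases
and of total $\rho$-weight $\leq0$, whose images under $\phi_{abc}$ are linearly
independent. The union of these sets has $N$ elements. It remains to check that
its image under $\delta$ is linearly independent.

The Galois group acts trivially on $\Gamma_{123}$, and by $\chi_i$ on
$\Gamma_{ijj}$, $\Gamma_{iii}$, and $\Gamma_{ikk}$. We may treat one character
at a time, and the trivial character needs no argument. Suppose that
$\delta(\alpha+\beta+\gamma)=0$, where $\alpha,\beta,\gamma$ lie in the spans of
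$\B_{ijj},\B_{iii},\B_{ikk}$, respectively. The component of this equation in
$X_k\otimes\HH^0(\omega_C^2)$ reads $\phi_{ikk}(\gamma)=0$, so $\gamma=0$. The
component of $\delta(\alpha)$ in $X_i\otimes\HH^0(\omega_C^2)$ lies in
$X_i\otimes f_jP_{2n_j-1}$, so it vanishes at the roots of $f_j$. Hence
$\phi_{iii}(\beta)=0$, and $\beta=0$. Finally $\phi_{ijj}(\alpha)=0$, so
$\alpha=0$. \qed

\section{Curves of even genus}
\label{S:even}

The main theorem is now proved. We used the parity of $g$ only to avoid $m+2$
points with $m$ odd in Lemma~\ref{L:points}. Treating that case gives the
following result, which is not among the known cases listed in
\cite[\S5]{fedorchuk}. We make no claim for $g=6,8,10$.

\begin{theorem}
For every even $g\geq12$, the $1^{st}$ syzygy point of a general canonical curve
of genus $g$ is semi-stable.
\end{theorem}

\begin{proof}
All the $n_i$ are now at least $4$. So it suffices to find a good set of $m+2$
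points when $m=2r+1\geq5$. Write $X=X'\oplus X''\oplus\CC x_0$ with
$\dim X'=\dim X''=r$, and let $o\in X^\vee$ be dual to $x_0$. Choose
$p'_0,\dots,p'_r$ spanning $X'^\vee$ with sum zero, and likewise
$p''_0,\dots,p''_r$. Put $D=\{o\}\cup\{o+p'_a\}_a\cup\{o+p''_a\}_a$.

On $Y=X'\oplus\CC x_0$, the forms $o$ and $o+p'_a$ give $r+2\leq 2r$ points in
linearly general position, while each $o+p''_a$ agrees with $o$. By
Lemma~\ref{L:points}(1), elements of $\Gamma(Y)$ take arbitrary values in
$Y\cap\ker p$ at the points $p=o+p'_a$ while vanishing on the rest of $D$.
Combinations of the cosyzygies $(x\wedge y)\otimes z$ with $x\in Y$, $y\in X''$,
$z\in X'$ do the same with values in $X''$. The points $o+p''_a$ are handled
symmetrically, and the component of $e_D$ at $o$ is onto $\ker o$. So $e_D$ is
surjective.

The set $D$ is preserved by $(S_{r+1}\times S_{r+1})\rtimes\ZZ/2$. By
Proposition~\ref{P:kempf}, we need only test subgroups that act by scalars on
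$X'\oplus X''$ and on $\CC x_0$. Fix a basis of $X$ adapted to the
decomposition. We need two monomial bases for $e_D$ in which $x_0$ occurs,
respectively, at least and at most $3(m+2)(m-1)/m=3m+3-6/m$ times.

The $m(m-1)$ monomials $(x_0\wedge y)\otimes z$ have values $p(z)y$ modulo
$x_0$. These are independent because $D$ spans $X^\vee$. Any basis containing
these monomials uses $x_0$ at least $m^2-1\geq3m+3$ times.

For the second basis, restrict $e_D$ to $\Gamma(X'\oplus X'')$. This gives the
map for $D'\cup D''$ from the proof of Lemma~\ref{L:points}, which has rank
$(m+1)(m-2)$ if $r\geq3$. For $r=2$ the same argument loses $2$ from the rank,
since $\Gamma(X')$ and $\Gamma(X'')$ each contribute $2$ instead of $3$. So some
monomial basis has at most $(m+2)(m-1)-(m+1)(m-2)+2=2m+2$ members that involve
$x_0$. At most $m-1$ of them involve it twice, and none three times. Thus $x_0$
occurs at most $3m+1\leq 3m+3-6/m$ times.
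\end{proof}

\end{document}
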